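\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{noitemsep}
\setlist[enumerate,1]{label=\textup{(\alph*)}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\half}{\tfrac{1}{2}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclareMathOperator{\C}{\mathbf{C}}
\DeclareMathOperator{\mat}{\mathbf{M}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ann}{ann}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
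\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{hypo}[lemma]{Basic Setup}
\newtheorem{remark}[lemma]{Remark}

\title{The Weil character of a finite abelian group\\
       of odd order as a superdeterminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a finite symplectic module of odd order. F.~Ladisch (2023)
expressed the character of the Weil representation at any
$g\in\Sp(V)$ through a Gauss sum on $V(1-g)$ and the sign of a
permutation. We prove this formula by one matrix computation, which is
the same for all $g$ and all coefficient rings. The character value is
$\sqrt{\abs{\C_V(g)}}$ times the superdeterminant of the Fourier
matrix of Wall's form. Permuting the rows of this matrix produces the
sign, and rescaling rows and columns then gives a circulant, whose
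superdeterminant is the Gauss sum.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Results}

Fix a finite commutative ring $R$ of odd order, and a character
$\lambda\colon (R,+)\to\CC^*$ whose kernel contains no ideal other
than $0$. Let $\omega\colon V\times V\to R$ be a non-degenerate
alternating form on a finite $R$-module $V$. (Finite abelian groups of
odd order are the case $R=\ZZ/m\ZZ$.) These data determine the
canonical Weil representation $W$ of the group $\Sp(V)$ of $R$-linear
isometries of $\omega$; its definition is recalled in
Section~\ref{sec:weil}. The aim of this note is a short proof of the
formula for $\tr W$ which is the main theorem of
F.~Ladisch's paper~\cite{Ladisch}.

For $g\in\Sp(V)$, let $\C_V(g)$ be the submodule of fixed points. The
submodule $X=V(1-g)$ carries \emph{Wall's form}
\[ B_g\bigl(v(1-g),y\bigr)=\omega(v,y)\qquad(v\in V,\ y\in X), \]
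which is non-degenerate but need not be symmetric. The \emph{Gauss sum}
of a symmetric form $q$ on $X$ is
\[ \gamma_\lambda(q)=\frac{1}{\sqrt{\abs X}}
   \sum_{x\in X}\lambda\bigl(\half q(x,x)\bigr), \]
and $\sign_X(\alpha)$ stands for the sign of a permutation $\alpha$ of
the set $X$.

\begin{introthm}[Ladisch {\cite[Corollary~11.4]{Ladisch}}]
\label{t:main}
Let $g\in\Sp(V)$, and let $q$ be any non-degenerate symmetric
$R$-bilinear form on $X=V(1-g)$. Exactly one $\alpha\in\GL_R(X)$
satisfies $q(x,y)=B_g(x\alpha,y)$ for all $x,y\in X$, and
\[ \tr W(g)=\sqrt{\abs{\C_V(g)}}\;\sign_X(\alpha)\,\gamma_\lambda(-q). \]
\end{introthm}

We obtain this from a formula which does not need the auxiliary
form~$q$. A non-degenerate form $B$ on $X$ has the
\emph{Fourier matrix}
\[ F(B)=\frac{1}{\sqrt{\abs X}}
        \Bigl(\lambda\bigl(B(x,y)\bigr)\Bigr)_{x,y\in X}, \]
which acts on the even and on the odd functions $X\to\CC$. Its
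\emph{superdeterminant} $\sdet F(B)$ is the determinant on the even
functions divided by the determinant on the odd functions.

\begin{introthm}\label{t:sdet}
For every $g\in\Sp(V)$,
\[ \tr W(g)=\sqrt{\abs{\C_V(g)}}\;\sdet F(B_g). \]
\end{introthm}

The reason for Theorem~\ref{t:sdet} is that $W$ is itself normalized by
a superdeterminant. Superdeterminants are easy to compute here, because
in a group of odd order the nonzero elements fall into pairs
$\{a,-a\}$, and the contributions of these pairs cancel
(Lemma~\ref{l:cancel}). We use this for the group $V/X$ to get from $V$
to $X$, for the group $X$ to discard diagonal factors, and for the
character group of $X$ to produce the Gauss sum.

The argument occupies Sections~\ref{sec:sdet} and~\ref{sec:proofs}.
Sections~\ref{sec:prelim} and~\ref{sec:weil} set up $B_g$, $\alpha$ and
$W$, with proofs. Apart from linear algebra and the duality of finite
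abelian groups, we use only the theorems of Wedderburn and
Skolem--Noether. In Section~\ref{sec:cor} we deduce the other two
theorems stated in the introduction of~\cite{Ladisch}, for invertible
$1-g$ and for $g$ of odd order.

\subsection{Background}

The representation is named after A.~Weil~\cite{Weil}. The absolute
value of its character was found by R.~Howe~\cite{Howe} for vector
spaces and by I.~M.~Isaacs~\cite{Isaacs} for abelian $p$-groups, and
A.~Prasad~\cite{Prasad} has a short proof for all abelian groups of odd
order. The difficulty in Theorem~\ref{t:main} is thus the phase. Over
finite fields, closed formulas are due to S.~Gurevich and
R.~Hadani~\cite{GH} when $1-g$ is invertible, and to
T.~Thomas~\cite{Thomas08,Thomas13} in general. More elementary proofs
of Thomas's formula were given by A.-M.~Aubert and
T.~Przebinda~\cite{AP} and by H.~N.~Ward~\cite{Ward17}.

Ladisch extends Ward's method to modules. He reduces to $R=\ZZ/m\ZZ$
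and argues by induction on $\abs{V(1-g)}$. The induction rests on the
structure of bilinear forms over principal ideal rings, a factorization
theorem for symplectic automorphisms, a convolution formula for
$\tr W$, separate evaluations at involutions and at elements of odd
order, and the eigenvalue multiplicities of the Fourier matrix. None of
these steps occurs in our proof of Theorem~\ref{t:main}.

Our framework, however, is that of Ward~\cite{Ward72,Ward17}, as
generalized in \cite[Sections~2--4]{Ladisch}. From these sources we
take the symplectic algebra, the involution $T$, the normalization of
$W$ by a quotient of two determinants, and the element $c$ of
Section~\ref{sec:proofs} with its expression as an average. Ward
observes that $\tr W(g)$ is determined by this quotient of
determinants, and he computes the quotient directly when $g$ stabilizes
a Lagrangian subspace \cite[Section~6]{Ward17}. The new step here is to
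compute it for all $g$ at once, by letting $c$ act on the twisted group
algebra of $V(1-g)$ instead of the simple module.

Two further ideas are borrowed. Studying a Gauss sum through the
determinant of a Fourier matrix, and permuting the rows when the form
changes, goes back to I.~Schur~\cite{Schur}; see also \cite{GHH} and
\cite[Section~9]{Ladisch}. The passage from a Fourier matrix to a
circulant by diagonal factors is known in signal processing as
L.~I.~Bluestein's chirp factorization~\cite{Bluestein}.

\section{Preliminaries and Notation}\label{sec:prelim}

\begin{hypo}
The letters $R$, $\lambda$, $V$ and $\omega$ keep their meaning from
the introduction. Since $2$ is a unit of $R$, every finite $R$-module
has odd order. Forms are $R$-bilinear with values in $R$, and
\emph{non-degenerate} means that both the left and the right radical
are zero. Maps act from the right, and matrices act on row vectors. We
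write $\widehat X=\Hom(X,\CC^*)$.
\end{hypo}

\begin{lemma}\label{l:dual}
Let $B$ be a non-degenerate form on a finite $R$-module $X$.
\begin{enumerate}
\item The map $x\mapsto\lambda(B(x,\cdot))$ is an isomorphism
      $X\to\widehat X$.
\item If $q$ is another non-degenerate form on $X$, then there is a
      unique $\alpha\in\GL_R(X)$ with $q(x,y)=B(x\alpha,y)$ for all
      $x,y\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The image of an $R$-linear map $f\colon X\to R$ is an ideal, so
$\lambda\circ f=1$ forces $f=0$. Hence the map in (a) is injective, and
it is bijective as $\abs X=\abs{\widehat X}$. For (b), define $x\alpha$
by $\lambda(q(x,\cdot))=\lambda(B(x\alpha,\cdot))$ and take
$f=q(x,\cdot)-B(x\alpha,\cdot)$. The map $\alpha$ is unique and
$R$-linear because $B$ is non-degenerate, and injective because $q$ is.
\end{proof}

\begin{lemma}[Wall {\cite[Section~1.1]{Wall}}]\label{l:wall}
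For $g\in\Sp(V)$, the form $B_g$ on $X=V(1-g)$ is well-defined and
non-degenerate, and $B_g(x,y)-B_g(y,x)=\omega(x,y)$ for all $x,y\in X$.
\end{lemma}
\begin{proof}
Let $x=v(1-g)$ and $y=w(1-g)$. Then
\[ \omega(v,y)=\omega(vg,wg)-\omega(v,wg)=\omega(wg,x)
   =\omega(w,x)+\omega(x,y). \]
So $\omega(v,y)$ depends on $v$ only through $x$, and the stated
identity holds. From $B_g(x,y)=\omega(v,y)=\omega(wg,x)$ we see that
both radicals of $B_g$ are zero.
\end{proof}

\section{Superdeterminants and Gauss sums}\label{sec:sdet}

\begin{defi}
Let $E$ be a finite-dimensional complex vector space with a linear map
$\tau$ such that $\tau^2=1$, and let $E^{\pm}$ be the eigenspaces of
$\tau$ for $\pm1$. The \textbf{superdeterminant} (or Berezinian) of an
invertible linear map $f$ commuting with $\tau$ is
\[ \sdet f=\det(f|_{E^+})\,\det(f|_{E^-})^{-1}. \]
\end{defi}

The superdeterminant is multiplicative for products and for direct
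sums, and it is inverted when $\tau$ is replaced by $-\tau$. For
$\mu\in\CC^*$ we have $\sdet(\mu f)=\mu^{\tr\tau}\sdet f$. If
$\det(f|_{E^-})=\pm1$, then $\sdet f=\det f$.

\begin{lemma}[Cancellation]\label{l:cancel}
Suppose that $E=\bigoplus_{a\in A}E_a$, where $A$ is an abelian group
of odd order, and that $E_af\subseteq E_a$ and $E_a\tau=E_{-a}$ for all
$a$. Then $\sdet f=\sdet(f|_{E_0})$.
\end{lemma}
\begin{proof}
If $a\neq0$, then $a\neq-a$. The maps $e\mapsto e\pm e\tau$ are
isomorphisms from $E_a$ onto the two eigenspaces of $\tau$ in
$E_a\oplus E_{-a}$, and they commute with $f$. So $f$ has the same
determinant on both eigenspaces, and $E_a\oplus E_{-a}$ contributes the
factor~$1$.
\end{proof}

Now let $X$ be a finite $R$-module. For matrices indexed by
$X\times X$, we take $E=\CC^X$ with standard basis $(e_x)$ and
$e_x\tau=e_{-x}$. Then $\tr\tau=1$, and a matrix commutes with $\tau$
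when its entries at $(x,y)$ and $(-x,-y)$ always agree.

Let $B$ be a non-degenerate form on $X$. The matrix $F(B)$ commutes
with $\tau$. It is invertible, since by Lemma~\ref{l:dual} its rows are
the distinct characters of $X$, divided by $\sqrt{\abs X}$. Define a
second matrix $K(B)$ by
\begin{equation}\label{eq:K}
 K(B)_{x,y}=\lambda\Bigl(-\half B(y-x,y-x)
            +\half\bigl(B(x,y)-B(y,x)\bigr)\Bigr).
\end{equation}

\begin{prop}\label{p:fourier}
Let $B$ and $q$ be non-degenerate forms on $X$.
\begin{enumerate}
\item $K(B)$ is invertible and commutes with $\tau$, and
      $\sdet K(B)=\sqrt{\abs X}\,\sdet F(B)$.
\item If $q(x,y)=B(x\alpha,y)$ with $\alpha\in\GL_R(X)$, then
      $\sdet F(B)=\sign_X(\alpha)\sdet F(q)$.
\item If $q$ is symmetric, then $\sdet F(q)=\gamma_\lambda(-q)$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The argument of $\lambda$ in \eqref{eq:K} equals
$-\half B(x,x)+B(x,y)-\half B(y,y)$. Thus
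\[ K(B)=\sqrt{\abs X}\;D\,F(B)\,D,\qquad
   D=\diag\Bigl(\lambda\bigl(-\half B(x,x)\bigr)\Bigr)_{x\in X}. \]
Lemma~\ref{l:cancel}, applied to $\CC^X=\bigoplus_{x\in X}\CC e_x$,
gives $\sdet D=D_{0,0}=1$.

(b) We have $F(q)=\Pi F(B)$, where $\Pi$ is the permutation matrix with
$e_x\Pi=e_{x\alpha}$. It commutes with $\tau$ and permutes the vectors
$e_x-e_{-x}$ ($x\neq0$), which up to sign form a basis of $E^-$. So
$\det(\Pi|_{E^-})=\pm1$ and $\sdet\Pi=\det\Pi=\sign_X(\alpha)$.

(c) Here $K(q)$ is the circulant $(f(y-x))_{x,y}$ with
$f(z)=\lambda(-\half q(z,z))$. Each $\chi\in\widehat X$, read as a row
vector, is an eigenvector with eigenvalue $\sum_z f(z)\chi(-z)$, and
$\chi\tau=\chi^{-1}$. Lemma~\ref{l:cancel}, applied to
$\CC^X=\bigoplus_{\chi\in\widehat X}\CC\chi$, leaves the eigenvalue of
the trivial character:
\[ \sdet K(q)=\sum_{z\in X}f(z)=\sqrt{\abs X}\,\gamma_\lambda(-q). \]
Now use (a).
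\end{proof}

\section{The Weil representation}\label{sec:weil}

This section recalls the definition of $W$ from \cite{Ward72,Ward17}
and \cite[Sections~3 and~4]{Ladisch}. The \textbf{symplectic algebra}
$\cA$ is the associative $\CC$-algebra with basis $(b_v)_{v\in V}$ and
product
\[ b_vb_w=\lambda\bigl(\half\omega(v,w)\bigr)\,b_{v+w}. \]
We have $b_0=1$ and $b_v^{-1}=b_{-v}$. Put $n=\sqrt{\abs V}$.

\begin{lemma}\label{l:matrix}
There is an isomorphism $\cA\cong\mat_n(\CC)$. The matrix trace
satisfies $\tr b_v=n\delta_{v,0}$ and
\begin{equation}\label{eq:average}
 \sum_{v\in V}b_v\,a\,b_{-v}=n\tr(a)\cdot1
 \qquad\text{for all }a\in\cA.
\end{equation}
\end{lemma}
\begin{proof}
Write $a=\sum_u a_ub_u$. As $b_vb_ub_{-v}=\lambda(\omega(v,u))b_u$,
Lemma~\ref{l:dual}(a) shows that the sum in \eqref{eq:average} is
$n^2a_0\cdot1$. A nonzero ideal contains an element with $a_0\neq0$
(multiply by a suitable $b_{-u}$), and therefore contains $1$. So $\cA$
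is simple of dimension $n^2$, and $\cA\cong\mat_n(\CC)$ by Wedderburn's
theorem. Taking the trace of the sum gives $n^2\tr a=n^3a_0$, that is,
$\tr a=na_0$.
\end{proof}

\begin{lemma}\label{l:T}
The element $T=\frac1n\sum_{v\in V}b_v$ satisfies $T^2=1$, $\tr T=1$
and $Tb_vT=b_{-v}$ for all $v\in V$.
\end{lemma}
\begin{proof}
Both $b_vT$ and $Tb_{-v}$ are equal to
$\frac1n\sum_u\lambda(\half\omega(v,u))b_u$. Hence $T^2$ is central,
and so it equals its coefficient at $b_0$, which is $1$. The trace is
given by Lemma~\ref{l:matrix}.
\end{proof}

We identify $\cA$ with $\mat_n(\CC)$ in such a way that
$T=\diag(\varepsilon_1,\dots,\varepsilon_n)$ with $\varepsilon_i=\pm1$.
For a unit $c$ commuting with $T$, let $\eta(c)$ be the
superdeterminant of $c$ on $\CC^n$ with respect to $T$. Since
$\tr T=1$, we have $\eta(\mu c)=\mu\,\eta(c)$ for $\mu\in\CC^*$.

For $g\in\Sp(V)$, the automorphism $b_v\mapsto b_{vg}$ of $\cA$ is
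conjugation by a unit, by the Skolem--Noether theorem. This unit is
unique up to a scalar, and it commutes with $T$ because $g$ permutes
the terms of $T$. Exactly one of its scalar multiples has $\eta=1$.

\begin{defi}\label{d:weil}
For $g\in\Sp(V)$, let $W(g)$ be the unique unit of $\cA$ with
\[ W(g)^{-1}b_vW(g)=b_{vg}\quad\text{for all }v\in V,
   \qquad\text{and}\qquad \eta(W(g))=1. \]
By uniqueness, $W(g)W(h)=W(gh)$. The homomorphism $W$ is the
\textbf{canonical Weil representation}.
\end{defi}

These are the two conditions of \cite[Theorem~4.3]{Ladisch}. (There the
scalars may be restricted to a subfield of $\CC$, which affects neither
traces nor determinants.)

\section{Proofs of the main theorems}\label{sec:proofs}

For a submodule $X\leq V$, let $\cA_X$ be the subalgebra spanned by the
$b_x$ with $x\in X$. We equip it with the involution
$b_x\mapsto b_{-x}$.

\begin{lemma}\label{l:regular}
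Let $c\in\cA_X$ be a unit of $\cA$ which commutes with $T$. Then
$\eta(c)$ is the superdeterminant of right multiplication by $c$ on
$\cA_X$.
\end{lemma}
\begin{proof}
On all of $\cA$, consider the commuting maps $\rho\colon a\mapsto ac$
and $\tau\colon a\mapsto TaT$. We compute $\sdet\rho$ in two ways.

The matrices supported in row $i$ form a copy of $\CC^n$, on which
$\rho$ acts as $c$ and $\tau$ acts as $\varepsilon_iT$. Thus
\[ \sdet\rho=\prod_{i=1}^n\eta(c)^{\varepsilon_i}
   =\eta(c)^{\tr T}=\eta(c). \]
On the other hand, $\cA=\bigoplus_{v+X\in V/X}b_v\cA_X$. The summands
are $\rho$-invariant, and $\tau$ maps $b_v\cA_X$ onto $b_{-v}\cA_X$ by
Lemma~\ref{l:T}. So $\sdet\rho=\sdet(\rho|_{\cA_X})$ by
Lemma~\ref{l:cancel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sdet}]
Let $X=V(1-g)$. By Definition~\ref{d:weil} and \eqref{eq:average},
\begin{equation}\label{eq:ward}
 \sum_{v\in V}b_{vg}b_{-v}
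 =W(g)^{-1}\sum_{v\in V}b_vW(g)b_{-v}
 =n\tr W(g)\cdot W(g)^{-1}.
\end{equation}
For $x=v(1-g)$, the term on the left is
\begin{equation}\label{eq:term}
 b_{vg}b_{-v}=\lambda\bigl(\half\omega(v,vg)\bigr)b_{-x}
 =\lambda\bigl(-\half B_g(x,x)\bigr)b_{-x}.
\end{equation}
Each $x\in X$ arises from $\abs{\C_V(g)}$ vectors $v$. Replacing $x$ by
$-x$, we find
\[ c:=\sum_{x\in X}\lambda\bigl(-\half B_g(x,x)\bigr)b_x
   =\frac{n\tr W(g)}{\abs{\C_V(g)}}\,W(g)^{-1}. \]
As $c\neq0$, the scalar on the right is nonzero. Thus $c$ is a unit
commuting with $T$, and this scalar is $\eta(c)$.

For $x,y\in X$, the coefficient of $b_y$ in $b_xc$ is
\[ \lambda\bigl(-\half B_g(y-x,y-x)+\half\omega(x,y)\bigr), \]
which is $K(B_g)_{x,y}$ by Lemma~\ref{l:wall} and \eqref{eq:K}. In
other words, $K(B_g)$ is the matrix of right multiplication by $c$ on
$\cA_X$. Lemma~\ref{l:regular} and Proposition~\ref{p:fourier}(a) give
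\[ \frac{n\tr W(g)}{\abs{\C_V(g)}}=\eta(c)=\sdet K(B_g)
   =\sqrt{\abs X}\,\sdet F(B_g). \]
Since $n^2=\abs{\C_V(g)}\,\abs X$, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Lemmas~\ref{l:wall} and~\ref{l:dual}(b) provide the unique $\alpha$. By
parts (b) and (c) of Proposition~\ref{p:fourier},
\[ \sdet F(B_g)=\sign_X(\alpha)\sdet F(q)
   =\sign_X(\alpha)\,\gamma_\lambda(-q). \]
Insert this into Theorem~\ref{t:sdet}.
\end{proof}

\section{Corollaries}\label{sec:cor}

The special formulas of \cite{Ladisch} come from comparing $B_g$ with
an alternating form instead of a symmetric one.

\begin{lemma}\label{l:alt}
If $\beta$ is a non-degenerate alternating form on a finite $R$-module
$X$, then $d=\sqrt{\abs X}$ is an integer and
$\sdet F(\beta)=(-1)^{(d-1)/2}$.
\end{lemma}
\begin{proof}
The $(x,z)$-entry of $F(\beta)^2$ is
$\abs X^{-1}\sum_y\lambda(\beta(x-z,y))=\delta_{x,z}$. So $F(\beta)$
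has eigenvalues $\pm1$, and $\sdet F(\beta)=\det F(\beta)$. Its size is
$d^2$ and its trace is $d$. Hence $d$ is an odd integer, and $-1$ has
multiplicity $d(d-1)/2$.
\end{proof}

The next result is \cite[Corollary~11.5]{Ladisch}. When $1-g$ is
invertible, it applies with $X=V$.

\begin{cor}\label{c:inv}
Let $g\in\Sp(V)$ and $X=V(1-g)$. If $\C_V(g)\cap X=0$, then
\[ \tr W(g)=\sqrt{\abs{\C_V(g)}}\;(-1)^{(\sqrt{\abs X}-1)/2}
   \sign_X(1-g). \]
\end{cor}
\begin{proof}
The map $1-g$ restricts to an automorphism of $X$, and
$\omega(x,y)=B_g(x(1-g),y)$ for $x,y\in X$. So $\omega$ is
non-degenerate on $X$. Combine Theorem~\ref{t:sdet},
Proposition~\ref{p:fourier}(b) and Lemma~\ref{l:alt}.
\end{proof}

The formulas below are \cite[Proposition~6.1, Corollaries~6.2
and~12.2]{Ladisch}. Ladisch derives the first from the character values
and remarks that he sees no direct proof. The following argument for it
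does not involve $W$.

\begin{cor}\label{c:odd}
If $g\in\Sp(V)$ has odd order, then $\sign_V(1+g)=1$,
\[ \tr W(-g)=\tr W(-1)\qquad\text{and}\qquad
   \tr W(g)=\frac{1}{\sqrt{\abs V}}
   \sum_{v\in V}\lambda\bigl(\half\omega(v,vg)\bigr). \]
\end{cor}
\begin{proof}
If $vg=-v$, then $v=-v$ because $g$ has odd order, so $1+g$ is
invertible. Write $g=h^2$ with $h\in\langle g\rangle$. Then $1+g=hs$
with $s=h+h^{-1}$. The form $(v,w)\mapsto\omega(vs,w)$ is
non-degenerate, and it is alternating since
$\omega(vs,v)=\omega(vh,v)+\omega(v,vh)=0$. By Lemma~\ref{l:alt}, its
Fourier matrix has the same superdeterminant as $F(\omega)$, so
$\sign_V(s)=1$ by Proposition~\ref{p:fourier}(b). Also $\sign_V(h)=1$,
as $h$ has odd order. This proves the first claim.

Corollary~\ref{c:inv} now gives $\tr W(-g)=(-1)^{(n-1)/2}$ for every
$g$ of odd order, including $g=1$. This is the second claim.

By Lemma~\ref{l:T}, $W(-1)$ is a multiple of $T$, and the factor is
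$\tr W(-1)$. Hence $\tr(TW(g)^{-1})=\tr W(-g^{-1})/\tr W(-1)=1$.
Moreover, $\tr(Tb_u)=1$ for all $u\in V$. Multiply \eqref{eq:ward} by
$T$, take traces and use \eqref{eq:term} to get the last claim.
\end{proof}

\begin{remark}
For a principal ideal ring $R$, Ladisch's Theorem~11.2 asserts in
addition that a form $q$ as in Theorem~\ref{t:main} exists. To see
this, recall that a finite module over such a ring is a direct sum of
cyclic modules, so that it suffices to treat $X=R/Ra$. Choose $d$ with
$Rd=\ann(a)$. Then $Ra\subseteq\ann(d)$, and both ideals have
$\abs R/\abs{Rd}$ elements, so they are equal. Therefore
$(r,s)\mapsto drs$ is a well-defined, non-degenerate symmetric form on
$R/Ra$. For other rings, Theorem~\ref{t:sdet} applies whether or not
$q$ exists.
\end{remark}

\end{document}
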